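# Exact horizon tunneling of mechanical waves in a passive synthetic spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole bends the waves that pass it and lets a thermal fraction of them tunnel through its horizon. Both effects have been simulated in a mechanical network modeled on a tilted Weyl lattice. That network relied on active feedback, and its tunneling rate was compared with an approximate law. Here we show that the same lattice Hamiltonian is realized exactly, for any tilt field, by a passive and stable network of oscillators and gyrators. We then solve tunneling through a tanh-graded lattice horizon in closed form, with no small parameter. All scattering probabilities are ratios of theta functions of the asymptotic wavenumbers, and the formula holds for a graded junction between any two single-band chains of finite coupling range. For a smooth horizon we obtain a Fermi–Dirac law with its full dispersive correction and an explicit, exponentially small error bound. We also obtain the Hawking temperature for every horizon width, from the gravitational value to a finite limit set by the lattice.

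---

General relativity predicts that a black hole deflects light and traps whatever crosses its horizon. Quantum theory adds that the horizon radiates, at a temperature proportional to its surface gravity [1]. This temperature is far too low to observe in astrophysics, which has motivated laboratory systems whose waves see an effective curved spacetime [2].

One such system is a Weyl semimetal with a position-dependent tilt $\mathbf V$ [3]. Near a node, its waves follow the light cones of the Painlevé–Gullstrand metric

$$ds^2=dt^2-(d\mathbf r+\mathbf V dt)^2, \tag{1}$$

with a horizon where a radial tilt reaches $|\mathbf V|=1$. A lattice version, in which lensing has been studied [4–6], is

$$H=\sum_{j=x,y}t_j(\sigma_j-V_j)\sin k_j+t_z\sigma_z(2-\cos k_x-\cos k_y). \tag{2}$$

Jana and Sirota [6] turned (2) into a network of masses, generating all but one type of coupling by real-time feedback. They simulated lensing and horizon tunneling, and compared the transmitted fraction with

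$$\Gamma_s=\frac1{1+e^{2\pi\omega/\gamma_t}}, \tag{3}$$

where $\omega$ is the frequency measured from the node and $\gamma_t$ is the tilt gradient at the horizon.

Equation (3) is an approximation. Sabsovich et al. [7] found it numerically on the lattice. De Beule et al. [8] derived it by asymptotic matching in a continuum model, at low frequency and small $\gamma_t$. They treated an abrupt step separately and noted that corrections make the temperature depend on frequency. Exact dispersive solutions are known in the continuum, for a linear flow [9] and for a tanh profile in a dielectric [10]. To our knowledge, none is known for a lattice horizon between two uniform regions, where the Brillouin zone supplies the short waves that tunnel.

Here we present such a solution, together with a passive network that realizes it. All results are analytical, and the longer derivations are in the Supplementary Material.

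The platform has two unit masses per cell, $A$ and $B$, each with one displacement. We first rotate the sublattice basis by $e^{-i\pi\sigma_x/4}$, which sends $(\sigma_x,\sigma_y,\sigma_z)$ to $(\sigma_x,\sigma_z,-\sigma_y)$. In this Majorana-type basis every real-space matrix element of (2) is imaginary. Explicitly, $H=-iG/2$ with

$$G=t_x\sigma_xD_x+t_y\sigma_zD_y+t_z\,i\sigma_y\Delta-t_xD_x^V-t_yD_y^V. \tag{4}$$

Here $\Delta$ is the lattice Laplacian and $D_ju(\mathbf r)=u(\mathbf r+\mathbf e_j)-u(\mathbf r-\mathbf e_j)$. The operator $D_j^V$ is the same difference with each term multiplied by the tilt $V_j$ on the corresponding bond. For every bounded tilt field, $G$ is real and antisymmetric.

An antisymmetric velocity coupling is a gyrator: it exerts forces $-g\dot u_m$ on mass $n$ and $+g\dot u_n$ on mass $m$, and does no work. An ideal spinning rotor whose two tilt angles follow $u_n$ and $u_m$ is such an element. Gyroscopic couplings are standard in topological mechanics [11,12]. We ground each mass by a spring of stiffness $\Omega_0^2>0$ and connect the masses by gyrators only:

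$$\ddot{\mathbf u}+G\dot{\mathbf u}+\Omega_0^2\mathbf u=0. \tag{5}$$

The positive energy $\tfrac12(\|\dot{\mathbf u}\|^2+\Omega_0^2\|\mathbf u\|^2)$ is conserved, so the network is stable for any tilt, including over-tilted regions. Substituting $\mathbf u=\mathrm{Re}(\chi e^{-i\Omega t})$ gives

$$H\chi=\omega\chi,\qquad \omega=\frac{\Omega^2-\Omega_0^2}{2\Omega}. \tag{6}$$

The map $\Omega\mapsto\omega$ is an increasing bijection from $(0,\infty)$ to the real line. The modes of (5) are therefore exactly the eigenstates of the inhomogeneous Hamiltonian.

The time evolution can be matched as well. Adding the stiffness $G^2/4$ turns (5) into $(\partial_t+G/2)^2\mathbf u+\Omega_0^2\mathbf u=0$. Direct substitution then shows that

$$\Psi=\mathbf u+\frac{i}{\Omega_0}\Big(\dot{\mathbf u}+\frac G2\mathbf u\Big)\quad\text{obeys}\quad i\dot\Psi=(\Omega_0+H)\Psi. \tag{7}$$

Suppose $\Omega_0^2$ exceeds the largest absolute row sum of $G^2/4$. The potential energy is then a sum of terms $u_n^2$ and $(u_n\pm u_m)^2$ with nonnegative coefficients, which describes ordinary springs and levers. This network reproduces every wavepacket trajectory of (2), including lensing, with no envelope approximation.

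Exact oscillator representations of Schrödinger equations are known in general [13], as are reciprocal circuits for other tilted-cone models [14]. The point of (4)–(7) is that model (2) needs only local passive couplings and one coordinate per site. In both networks, the energy density per $|\chi|^2$ and the derivative $d\Omega/d\omega$ depend only on $\omega$. Ratios of mechanical energy fluxes thus equal the quantum scattering probabilities.

Next we turn to tunneling. As in Ref. [6], we remove the $y$ couplings and set $t_x=t_z=1$. Labeling the $B$ and $A$ masses of cell $m$ by $n=2m$ and $n=2m+1$, Eq. (4) at constant tilt becomes

$$(G\mathbf u)_n=2(u_{n+1}-u_{n-1})-V(u_{n+2}-u_{n-2}).$$

The two-band model is therefore a single chain with dispersion $2\sin p-V\sin2p$, where $p=k_x/2$. A horizon is a junction between two such chains.

We solve a more general problem. Let $\varepsilon_{L,R}(p)=\sum_jt_j^{L,R}e^{ijp}$ be any two nonconstant real trigonometric polynomials. For any $\gamma>0$, join the corresponding chains by

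$$H_{n,n+j}=\frac{f\,t_j^L+(1-f)\,t_j^R}{\sqrt{1+\sinh^2(\gamma j/2)/\cosh^2\gamma x}},\qquad f=\frac{1-\tanh\gamma x}{2},\qquad x=n+\frac j2. \tag{8}$$

This is a tanh profile sampled at the bond midpoints, apart from the square root, which is what makes it solvable.

Fix a real $\omega$ that is not a critical value of either band, and define $L(z)=\sum_j t_j^Lz^j-\omega$ and $R(z)=\sum_j t_j^Rz^j-\omega$. Call a root *admissible* if the wave $z^n$, on its own side, travels or decays away from the junction. Exactly half of the roots on each side are admissible, because real wavenumbers alternate in the sign of their velocity and the remaining roots come in pairs $z,1/\bar z$. Writing $a,b$ for the admissible roots and $a',b'$ for the others, we factorize

$$L=\alpha\prod_a\Big(1-\frac za\Big)\prod_{a'}\Big(1-\frac{a'}z\Big),\qquad R=\beta\prod_b\Big(1-\frac bz\Big)\prod_{b'}\Big(1-\frac z{b'}\Big), \tag{9}$$

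and set $\lambda=-\alpha/\beta$. To each propagating channel of wavenumber $p$ we assign the point $X=e^{ip}$ if it lies on the left, and $X=e^{-\gamma+ip}$ if it lies on the right. Finally, for $|p|\le2\pi$, we define the normalized modulus of a theta function,

$$[e^{\ell+ip}]=e^{-(\pi-|p|)^2/4\gamma}\prod_{m\in\mathbb Z}\Big|1-e^{\pi(i\ell-|p+2\pi m|)/\gamma}\Big|. \tag{10}$$

Our main result is the following. *If $[\lambda]\ne0$, the probability of scattering from an incoming channel $\nu$ to an outgoing channel $\mu$ is exactly*

$$P_{\mu\nu}=\left(\frac{[X_\mu/\lambda X_\nu]}{[\lambda]\,[X_\mu/X_\nu]}\right)^{2}\frac{\prod_{\nu'}[X_\mu/X_{\nu'}]}{\prod_{\mu'\ne\mu}[X_\mu/X_{\mu'}]}\;\frac{\prod_{\mu'}[X_\nu/X_{\mu'}]}{\prod_{\nu'\ne\nu}[X_\nu/X_{\nu'}]}, \tag{11}$$

*where $\nu'$ runs over the incoming channels and $\mu'$ over the outgoing ones.*

Evanescent waves enter only through $\lambda$. The expression has the form of an elliptic Cauchy matrix, familiar from integrable systems [15]. Its derivation uses the classical contour integrals for $q$-hypergeometric equations [16], which have been applied to three-term lattice operators [17]. It is the lattice counterpart of the Mellin–Barnes analysis in Ref. [10].

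We now specialize to the horizon of Refs. [6,7], mirrored so that the hole is on the left:

$$\varepsilon_L=2\sin p-2\sin2p,\qquad \varepsilon_R=2\sin p,\qquad \gamma=\gamma_t/2.$$

The tilt is $V=2f=1-\tanh(\gamma_tx/2)$, where $x/2$ is the position in unit cells. At the value $\gamma_t=0.1$ used in those works, the square root in (8) changes no coupling by more than $0.13\%$.

For $|\omega|<\omega_c\approx0.738$, the height of the local maximum of $\varepsilon_L$ nearest $p=0$, there are six channels:

| Channel | Side | Direction | Wavenumber at small $\omega$ |
|---|---|---|---|
| short waves $p_\pm$ | inside | incoming | $\pm\pi/3+\omega/3$ |
| partner wave $p_u$ | inside | outgoing | $-\omega/2$ |
| transmitted infalling wave $p_v$ | inside | outgoing | $\pi-\omega/6$ |
| escaping wave $h$ | outside | outgoing | $\arcsin(\omega/2)$ |
| infalling wave $\pi-h$ | outside | incoming | $\pi-\arcsin(\omega/2)$ |

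Comparing leading coefficients in (9) gives $\alpha=ie^{i(p_u+p_v)}$ and $\beta=-ie^{-ih}$. Hence $\lambda=e^{i\varphi}$ with $\varphi=p_u+p_v+h$. The product of the four roots of $L$ is $-1$, which gives $p_u+p_v+p_++p_-=\pi$.

Let $s(p)=[e^{ip}]$ and $c(p)=[e^{-\gamma+ip}]$. Up to a common constant, these are the Jacobi functions $|\vartheta_1(p/2)|$ and $\vartheta_4(p/2)$ of nome $e^{-\gamma}$. By (11), the short waves $p_\pm$ escape with probabilities

$$\Gamma_\pm=\frac{c(\pi+p_\mp)^2\,c(h-p_\mp)\,s(\pi-2h)\,s(p_\pm-p_u)\,s(p_v-p_\pm)}{s(\varphi)^2\,c(h-p_u)\,c(p_v-h)\,s(p_+-p_-)\,c(\pi-h-p_\pm)}. \tag{12}$$

Equation (12) replaces (3) for every horizon width. Complex conjugation reverses the sign of $H$, so $\Gamma_\pm(-\omega)=\Gamma_\mp(\omega)$.

For a smooth horizon, (12) simplifies. *For $0\le\omega<\omega_c$ and $\gamma_t\le1$,*

$$\Gamma_-=\frac{1-e^{-2\pi(p_u-p_-)/\gamma_t}}{1+e^{2\pi(h-p_u)/\gamma_t}}\,e^{r_-},\qquad \Gamma_+=\frac{e^{r_+}}{1+e^{-2\pi(h-p_u)/\gamma_t}},\qquad |r_\pm|\le13\,e^{-3.5/\gamma_t}. \tag{13}$$

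At $\gamma_t=0.1$, the relative error from dropping $r_\pm$ is below $10^{-14}$ over the whole window. The numerator of $\Gamma_-$ closes the channel at $\omega_c$, where $p_u$ and $p_-$ merge, and matters only near that frequency.

The spectrum is thus thermal in the wavenumber mismatch between the escaping wave and its partner, rather than in the frequency. Inverting the two dispersion relations gives $h=\omega/2+\omega^3/48+\dots$ and $-p_u=\omega/2+7\omega^3/48+\dots$, so

$$h-p_u=\omega+\frac{\omega^3}{6}+O(\omega^5). \tag{14}$$

The first term recovers (3). The second shows that (3) has a small relative error only when $\omega^3\ll\gamma_t$. For example, $h-p_u\approx0.526$ at $\omega=1/2$. There, (3) overestimates the tunneling probability by a factor of about $5$ for $\gamma_t=0.1$, and about $1.4$ for $\gamma_t=0.5$.

The exact solution also determines the temperature of a horizon that is not smooth. At the node, $\Gamma_\pm=1/2$ for every $\gamma_t$. We define $T_H$ by $\ln(\Gamma_+/\Gamma_-)=\omega/T_H+O(\omega^3)$. With $S=s'/s$ and $C=c'/c$, Eq. (12) gives

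$$\frac1{T_H}=3\,C\Big(\frac{2\pi}3\Big)+\frac13\,C\Big(\frac\pi3\Big)+\frac53\,S\Big(\frac\pi3\Big)-S\Big(\frac{2\pi}3\Big). \tag{15}$$

As $\gamma_t\to0$, both $S(p)$ and $C(p)$ approach $(\pi-p)/\gamma_t$ with exponential accuracy, which yields Hawking's value $T_H=\gamma_t/2\pi$. As $\gamma_t\to\infty$, $C\to0$ and $S\to\frac12\cot(p/2)$, so $T_H\to\sqrt3/2$ in units of the hopping. Equation (15) covers the entire crossover between the smooth and abrupt regimes.

To conclude, we showed that the tilted Weyl spacetime can be built from passive mechanical elements, with an exact correspondence of modes and, given additional springs, of wavepacket dynamics. We solved scattering at a graded lattice horizon in closed form, and obtained the dispersive correction to the thermal law, a uniform error bound, and the temperature at any width.

The realization holds for arbitrary two-dimensional tilt fields, with ideal lossless elements. The scattering formula is restricted to normal incidence and to the couplings (8), and we do not claim the bound (13) for other discretizations of the profile. As in Ref. [6], the effect is the scattering of an injected wave, not spontaneous pair creation. Equation (11) applies equally to other asymptotic tilts, to white holes and to longer-range couplings.

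---

## Supplementary Material

### A. Theta functions

Let $q=e^{-2\gamma}$, $(y)_\infty=\prod_{m\ge0}(1-q^my)$, and $\theta(y)=(y)_\infty(q/y)_\infty$. Then $\theta(qy)=-\theta(y)/y$, and $\theta$ has simple zeros exactly at $y\in q^{\mathbb Z}$. Jacobi's triple product [16], followed by Poisson summation, gives

$$(q)_\infty\,\theta(e^{\ell+ip})=\sum_ne^{-\gamma n^2+[\gamma+\ell+i(p-\pi)]n}=\sqrt{\frac\pi\gamma}\sum_me^{[\gamma+\ell+i(p-\pi-2\pi m)]^2/4\gamma}.$$

Applying the triple product again to the last sum, now with nome $e^{-\pi^2/\gamma}$, yields

$$|\theta(e^{\ell+ip})|=N_\gamma\,e^{(\ell+\gamma)^2/4\gamma}\,[e^{\ell+ip}], \tag{S1}$$

where $N_\gamma>0$ depends only on $\gamma$. From (10), $[y]=[1/y]=[qy]$.

### B. Scattering states

Set $\chi_n=\sqrt{1+q^{-n}}\,\psi_n$, and use the identity

$$\cosh\gamma n\,\cosh\gamma(n+j)=\cosh^2\gamma x+\sinh^2(\gamma j/2).$$

The equation $H\chi=\omega\chi$, with $H$ given by (8), becomes

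$$\sum_j\big(L_j+q^{-n-j/2}R_j\big)\psi_{n+j}=0, \tag{S2}$$

where $L_j$ and $R_j$ are the coefficients of $L$ and $R$. For an incoming channel $\nu$, define

$$\Phi_0(z)=\frac{\prod_{a'}(qa'/z)_\infty\prod_{b'}(q^{1/2}z/b')_\infty}{\prod_a(z/a)_\infty\prod_b(q^{1/2}b/z)_\infty},\qquad E(z)=\frac{\theta(z/\lambda X_\nu)}{\theta(z/X_\nu)},\qquad \Phi=\Phi_0E.$$

Since $(qy)_\infty=(y)_\infty/(1-y)$, Eq. (9) gives $\Phi_0(qz)/\Phi_0(z)=\beta L(z)/\alpha R(q^{1/2}z)$. Also $E(qz)=\lambda E(z)$. Therefore

$$L(z)\Phi(z)+R(q^{1/2}z)\Phi(qz)=0. \tag{S3}$$

The numerator of $\Phi_0$ cancels one half of the sequence of zeros of $\theta(z/X_\nu)$. The poles of $\Phi$ then lie in two families, with $m\ge0$:

- The outer family consists of $aq^{-m}$, together with $X_\nu q^{-m}$ if $\nu$ is on the left. These satisfy $|z|\ge1$.
- The inner family consists of $bq^{1/2+m}$, together with $X_\nu q^m$ if $\nu$ is on the right. These satisfy $|z|\le q^{1/2}$.

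The outer poles with $m=0$ are roots of $L$, counted with multiplicity. Hence $L\Phi$ is holomorphic for $q^{1/2}<|z|<q^{-1}$. Now put

$$\psi_n=\frac1{2\pi i}\oint_{|z|=q^{1/4}}\Phi(z)z^{n-1}dz. \tag{S4}$$

The $L$ terms in (S2) give the integral of $L\Phi z^{n-1}$ over $|z|=q^{1/4}$. After the substitution $z\to qz$, and by (S3), the $R$ terms give minus the same integral over $|z|=q^{-3/4}$. The two cancel by Cauchy's theorem, so (S4) solves (S2).

For $n\to-\infty$, we move the contour just outside $|z|=1$. For $n\to+\infty$, we move it just inside $|z|=q^{1/2}$. The only poles crossed are at the outgoing points $X_\mu$ and at $X_\nu$, and the remaining integrals contribute exponentially decaying terms to $\chi_n$.

If $\Phi\simeq d_j/(1-z/X_j)$ near $X_j$, then $\chi_n$ contains the plane wave $\pm d_je^{ip_jn}$, whose flux has magnitude $J_j=|d_j|^2|\varepsilon'(p_j)|$. The condition $[\lambda]\neq0$ ensures $d_\nu\ne0$. Thus (S4) is a scattering state with a single incident wave. Its outgoing amplitudes are unique, since by current conservation a solution with no incoming flux has no outgoing flux.

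### C. Fluxes

On $|z|=1$, complex conjugation sends $z$ to $1/z$. The factors of $|\Phi_0|^2$ are then as follows:

| Root | Contribution to $\lvert\Phi_0\rvert^2$ |
|---|---|
| propagating $a$ | $1/\lvert(1-z/a)\,\theta(z/a)\rvert$ |
| propagating $a'$ | $\lvert\theta(z/a')\rvert/\lvert1-a'/z\rvert$ |
| evanescent pair $a,\ a'=1/\bar a$ | $1/\lvert(1-z/a)(1-a'/z)\rvert$ |
| propagating $b$ | $1/\theta(q^{1/2}z/b)$ |
| propagating $b'$ | $\theta(q^{1/2}z/b')$ |
| evanescent pair $b,\ b'=1/\bar b$ | $1$ |

The rational factors multiply to $|\alpha/L(z)|$. Each side has equally many incoming and outgoing channels, so the prefactors in (S1) cancel. This gives

$$|L(z)|\,|\Phi_0(z)|^2=|\alpha|F(z),\qquad F(z)=\frac{\prod_{\nu'}[z/X_{\nu'}]}{\prod_{\mu'}[z/X_{\mu'}]}.$$

On $|z|=q^{1/2}$ the two sides exchange roles, and the same calculation gives $|R(q^{-1/2}z)|\,|\Phi_0(z)|^2=|\beta|F(z)$.

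By (S1), $|E(z)|$ equals a constant times $|z|^{-\ln|\lambda|/2\gamma}\,[z/\lambda X_\nu]/[z/X_\nu]$. The power of $|z|$ contributes a factor $1$ to $|E|^2$ on the first circle and $|\lambda|$ on the second. Since $|\beta\lambda|=|\alpha|$, both $|L||\Phi|^2$ and $|R||\Phi|^2$ equal, on their respective circles, the same constant times

$$W(z)=F(z)\,\frac{[z/\lambda X_\nu]^2}{[z/X_\nu]^2}.$$

As $z$ approaches $X_j$ along its circle, $|L||\Phi|^2$ or $|R||\Phi|^2$ behaves as $J_j/|p-p_j|$. Meanwhile $[z/X_j]$ vanishes as $|p-p_j|$ times a constant independent of $j$. Hence

$$J_j\propto\lim_{z\to X_j}[z/X_j]\,W(z),$$

with one proportionality constant for all channels. The ratio $J_\mu/J_\nu$ is Eq. (11).

### D. The smooth horizon

The extrema of $\varepsilon_L$ satisfy $\cos p=(1\pm\sqrt{33})/8$. The plus sign gives $p_c\approx0.5678$ and $\omega_c=\varepsilon_L(-p_c)\approx0.738$. For $0\le\omega<\omega_c$, monotonicity between the extrema gives

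$$-p_c<p_u\le0,\quad -\tfrac\pi3\le p_-<-p_c,\quad \tfrac\pi3\le p_+<1.27,\quad \pi-0.13<p_v\le\pi,\quad 0\le h<0.38. \tag{S5}$$

In particular $2.4<\varphi<3.6$, so $[\lambda]\neq0$. Equation (12) follows from (11) on using $h-p_\pm-\varphi=p_\mp-\pi$.

We insert (10) into (12) and first collect the Gaussian factors. Put $\delta=\pi-p_v=p_u+p_++p_-$. The terms quadratic in the wavenumbers cancel between numerator and denominator, by the polynomial identity

$$\begin{aligned}&2p_\mp^2+(h-p_\mp)^2+4h^2+(p_\pm-p_u)^2+(\delta+p_\pm)^2\\&\qquad=2(h-p_+-p_-)^2+(h-p_u)^2+(\delta+h)^2+(p_+-p_-)^2+(h+p_\pm)^2.\end{aligned}$$

The $\pi^2$ terms cancel as well. The linear terms leave

$$\exp\Big\{\frac\pi{2\gamma}\big(|h-p_\mp|+|p_\pm-p_u|-(h-p_u)-(p_+-p_-)\big)\Big\}.$$

By (S5), this equals $1$ for $\Gamma_+$ and $e^{-\pi(h-p_u)/\gamma}$ for $\Gamma_-$.

From the infinite products we retain the $m=0$ factor of $c(h-p_u)$ and, for $\Gamma_-$, the $m=0$ factor of $s(p_--p_u)$. These give the explicit terms of (13). By (S5), every other argument in (12) is at distance at least $0.56$ from $2\pi\mathbb Z$.

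For any $p$, the numbers $|p+2\pi m|$, arranged in increasing order and indexed by $j=0,1,\dots$, are at least $j\pi$. Each of the twelve theta functions in (12) therefore contributes discarded factors $1\pm y$ with

$$\sum y\le e^{-0.56\pi/\gamma}+\sum_{j\ge1}e^{-j\pi^2/\gamma}\le1.001\,e^{-0.56\pi/\gamma}\qquad(\gamma\le\tfrac12).$$

Every such $y$ is below $0.03$, so $|\ln(1\pm y)|\le1.04\,y$. Summing gives $|r_\pm|\le13\,e^{-0.56\pi/\gamma}\le13\,e^{-3.5/\gamma_t}$, which proves (13).

### E. The node and the temperature

At $\omega=0$, Eq. (12) reduces to

$$\Gamma_\pm=\frac{\vartheta_1(\pi/6)\,\vartheta_4(\pi/6)\,\vartheta_4(\pi/3)}{\vartheta_2(0)\,\vartheta_3(0)\,\vartheta_4(0)}.$$

We use the duplication formula

$$\vartheta_1(2z)\,\vartheta_2(0)\vartheta_3(0)\vartheta_4(0)=2\,\vartheta_1(z)\vartheta_2(z)\vartheta_3(z)\vartheta_4(z)$$

at $z=\pi/6$, together with $\vartheta_2(\pi/6)=\vartheta_1(\pi/3)$ and $\vartheta_3(\pi/6)=\vartheta_4(\pi/3)$. This gives $\Gamma_\pm=1/2$ for all $\gamma$. It also checks (11) independently, since symmetry requires $\Gamma_+=\Gamma_-$ and unitarity requires $\Gamma_++\Gamma_-=1$ when the infalling wave is not reflected. The reflection indeed vanishes, because (11) gives it a factor $s(h+p_++p_-)^2=0$.

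Both $s$ and $c$ are even and $2\pi$-periodic. Inserting the first-order wavenumbers from the channel table into (12) therefore gives, up to $O(\omega^2)$,

$$\frac{\Gamma_+}{\Gamma_-}=\frac{c(\frac{2\pi}3+\frac\omega3)^2}{c(\frac{2\pi}3-\frac\omega3)^2}\;\frac{c(\frac\pi3+\frac\omega6)}{c(\frac\pi3-\frac\omega6)}\;\frac{s(\frac\pi3+\frac{5\omega}6)}{s(\frac\pi3-\frac{5\omega}6)}\;\frac{s(\frac{2\pi}3-\frac\omega2)}{s(\frac{2\pi}3+\frac\omega2)}\;\frac{c(\frac{2\pi}3+\frac{5\omega}6)}{c(\frac{2\pi}3-\frac{5\omega}6)}.$$

The logarithmic derivative at $\omega=0$ is (15). The exact $\ln(\Gamma_+/\Gamma_-)$ is odd in $\omega$, so the remainder in the definition of $T_H$ is $O(\omega^3)$.
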